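\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\fas}{\mathit{fas}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\lev}{\mathit{lev}}
\newcommand{\tab}{\mathsf{table}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\begin{document}

\title{Feedback Arc Sets in Digraphs of\\Bounded Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  We show that \textsc{Feedback Arc Set} is NP-complete for unweighted
  digraphs of clique-width at most four. This settles the complexity,
  under bounded clique-width, of the last graph problem on Karp's list.
  The unweighted versions of all the others are known to be solvable in
  polynomial time. We also show that the problem has a quasi-polynomial-time
  approximation scheme on every class of digraphs of bounded clique-width.
\end{abstract}

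\section{Introduction}

\textsc{Feedback Arc Set} (FAS) is the problem of deciding whether a given
digraph can be made acyclic by deleting at most $K$ arcs. Equivalently, one
asks for an ordering of the vertices in which at most $K$ arcs point
backwards. It is the basic problem of ranking from pairwise comparisons, and
one of Karp's original NP-complete problems~\cite{Karp72}. FAS remains
NP-complete for tournaments~\cite{Alon06,CTY07}. The optimum can be
approximated within a factor of $O(\log n\log\log n)$~\cite{ENSS98}, but the
problem is APX-hard~\cite{Kann92}, and under the Unique Games Conjecture no
constant factor is achievable in polynomial time~\cite{GHMRC11}.
Restrictions on the structure of the input help. FAS is tractable for planar
digraphs~\cite{LY78} and for digraphs of bounded treewidth
(see~\cite{BKNPSW18}), and it has a polynomial-time approximation scheme on
tournaments~\cite{KS07}.

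We study FAS for digraphs of bounded \emph{clique-width}~\cite{CO00}, a
restriction that generalizes bounded treewidth and admits dense digraphs.
Under this restriction, the unweighted version of every other graph problem
on Karp's list can be solved in polynomial time. For \textsc{Clique},
\textsc{Vertex Cover}, \textsc{Steiner Tree} and \textsc{Directed Feedback
Vertex Set}, this follows from the theorem of Courcelle, Makowsky and
Rotics~\cite{CMR00}. Separate algorithms are known for \textsc{Max-Cut} and
\textsc{Hamiltonian Cycle}~\cite{Wanke94}, for \textsc{Chromatic Number} and
\textsc{Clique Cover}~\cite{EGW01,KR03}, and for \textsc{Directed
Hamiltonian Cycle}~\cite{GHO13,GWY16}. As far as we know, the complexity of
FAS has remained open. It turns out to be the exception.

\begin{theorem}\label{thm:hard}
  FAS is NP-complete for digraphs of clique-width at most $4$. This holds
  even if the digraph has no cycle of length two and is given by a
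  $4$-expression.
\end{theorem}

Digraphs of clique-width at most two are easy (Proposition~\ref{prop:two}),
so the bound can be lowered by at most one unless $\mathrm{P}=\mathrm{NP}$.

Hardness for bounded clique-width is known for some other problems, such as
\textsc{Vertex-Disjoint Paths}~\cite{GW06} and \textsc{Induced Subgraph
Isomorphism}~\cite{Damaschke90}. As in the latter case, we reduce from a
number partitioning problem. Such a reduction has to spread interchangeable
objects evenly over several bins. FAS resists this, because vertices with the
same neighbors can always be moved next to each other at no extra cost. We
therefore represent a number by two sets of vertices that are forced to
appear in a prescribed order, so that they span an \emph{interval} of the
ordering. Two disjoint intervals cost the same whichever comes first, and
they cost twice as much if they overlap. A rigid chain of separators makes
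every interval contain one of $r$ fixed places. The total cost is then
governed by the sum of the squares of the loads of these places, which is
smallest when the loads are equal.

The reduction depends on exact counts. This is unavoidable, in the sense that
the problem becomes much easier once a small relative error is allowed.

\begin{theorem}\label{thm:approx}
  Let $\mathcal{C}$ be a class of digraphs of bounded clique-width. Given an
  $n$-vertex digraph $D\in\mathcal{C}$ and $0<\varepsilon\le 1$, a feedback
  arc set of $D$ of size at most $1+\varepsilon$ times the minimum can be
  computed in time $n^{O(\varepsilon^{-1}\log^2 n)}$.
\end{theorem}

In particular, FAS is not APX-hard on such a class unless every problem in NP
can be solved in quasi-polynomial time. Theorem~\ref{thm:approx} is proved by
dynamic programming on a decomposition tree. A partial solution interacts
with the rest of the digraph only through a bounded number of monotone
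counting functions. We round these functions and keep one partial solution
for each outcome. Thinning out a table by rounding goes back to Ibarra and
Kim~\cite{IK75}, and Lampis~\cite{Lampis14} used geometrically rounded
counters to obtain approximation schemes for bounded treewidth and
clique-width.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. If $p$ and $q$ are functions with disjoint
domains, then $p\cup q$ is their common extension.

\paragraph{Digraphs.}
All digraphs $D=(V,E)$ are finite and unweighted, without loops or parallel
arcs. A \emph{digon} is a pair of opposite arcs. For disjoint sets
$S,S'\subseteq V$, we write $S\to S'$ for the set of all pairs $(u,v)$ with
$u\in S$ and $v\in S'$. A \emph{feedback arc set} of $D$ is a set of arcs
whose removal leaves no directed cycle, and $\fas(D)$ is the minimum size of
such a set. Given a linear ordering of $V$, an arc $(u,v)$ is \emph{backward}
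if $v$ precedes $u$. The backward arcs of any ordering form a feedback arc
set. Conversely, every acyclic digraph has an ordering without backward arcs.
So $\fas(D)$ is the least number of backward arcs of an ordering. We call an
ordering that attains this number \emph{optimal}.

A \emph{block} is a nonempty set of pairwise nonadjacent vertices that have
the same in-neighbors and the same out-neighbors. The following fact is
standard (cf.~\cite{Conitzer06}).

\begin{lemma}\label{lem:blocks}
  For every family of pairwise disjoint blocks of $D$, there is an optimal
  ordering in which each of these blocks is consecutive.
\end{lemma}
\begin{proof}
  Start with an optimal ordering and treat the blocks one at a time. In the
  current block, choose a vertex $v$ incident with the fewest backward arcs,
  and move the other vertices of the block directly behind $v$. Each of them
  is now incident with as many backward arcs as $v$. There are no arcs inside
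  the block, and arcs with no end in the block are unaffected, so the
  ordering remains optimal. A block treated earlier stays consecutive,
  because $v$ does not lie between two of its vertices.
\end{proof}

\paragraph{Clique-Width.}
A \emph{$k$-expression} constructs a digraph whose vertices carry labels from
$[k]$, using the following operations.
\begin{itemize}
\item Create a single vertex with a label $i$.
\item Form the disjoint union of two labeled digraphs.
\item For $i\ne j$, add all missing arcs from vertices labeled $i$ to
  vertices labeled $j$. We denote this operation by $\alpha_{i,j}$.
\item Change every label $i$ to $j$. We denote this operation by
  $\rho_{i\to j}$.
\end{itemize}
The \emph{clique-width} of $D$ is the least $k$ such that $D$, with some
labeling, is constructed by a $k$-expression~\cite{CO00}.

\begin{proposition}\label{prop:two}
  If $D$ has clique-width at most $2$, then $\fas(D)$ is the number of digons
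  of $D$.
\end{proposition}
\begin{proof}
  Call an arc \emph{single} if it is not in a digon. Every ordering has
  exactly one backward arc in each digon, so it is enough to show that the
  single arcs form an acyclic digraph. This follows from two properties,
  which we prove by induction on a $2$-expression:
  (i) the single arcs inside each label class form an acyclic digraph;
  (ii) within each weakly connected component, all single arcs between the
  two label classes have the same direction.

  Both properties hold for one vertex and are preserved by disjoint unions.
  The operation $\alpha_{i,j}$ changes nothing inside the label classes, and
  afterwards every single arc between them is directed from $i$ to $j$. After
  a relabeling only one class is left, so (ii) is void. Property (i) then
  holds because the single arcs formed an acyclic digraph before.
\end{proof}

\paragraph{Decomposition Trees.}
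Let $S\subseteq V$. Two vertices of $S$ are \emph{equivalent in $S$} if they
have the same in-neighbors and the same out-neighbors in $V\setminus S$. We
refer to the equivalence classes as the \emph{classes of $S$}. A
\emph{decomposition tree} of $D$ is a rooted tree $T$ whose leaves are the
vertices of $D$ and whose inner nodes have exactly two children. For a node
$z$, let $V_z$ be the set of leaves of the subtree rooted at $z$. The
\emph{height} of $z$ is the largest distance from $z$ to a leaf in $V_z$, and
the height of $T$ is that of its root. The \emph{index} of $T$ is the largest
number of classes of a set $V_z$.

The union operations of a $k$-expression define a decomposition tree of index
at most $k$. Indeed, vertices that share a label at the end of a
subexpression are treated alike by all later operations. The next result
spares us from assuming that an expression is part of the input.

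\begin{theorem}[\cite{KanteRao13}]\label{thm:expression}
  For every constant $k$ there are a constant $k'$ and a polynomial-time
  algorithm that, given a digraph of clique-width at most $k$, computes a
  $k'$-expression for it.
\end{theorem}

\section{NP-Completeness}\label{sec:hard}

We reduce from the following problem. The input consists of positive integers
$a_1,\dots,a_m$, $r$ and $B$, written in unary, with $\sum_{i}a_i=rB$. The
question is whether there is a map $\beta\colon[m]\to[r]$ all of whose
\emph{loads}
\[
  \ell_b=\sum_{i:\,\beta(i)=b}a_i \qquad (b\in[r])
\]
are equal to $B$. We call such a map \emph{balanced}. The problem is
NP-complete, since it contains the strongly NP-complete problem
\textsc{3-Partition}~\cite{GJ79}.

Throughout this section we fix an instance and put
\begin{align*}
  Q&=\tfrac12\,r(r+1)B^2, & M&=Q+1, & N&=2rB+mM,\\
  W&=rN, & K&=(r-1)NW+Q.
\end{align*}
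Note that $Q<M\le N\le W$. We first express balance as a minimization
problem. For $\beta\colon[m]\to[r]$ let
\[
  \Phi(\beta)=\sum_{\substack{(i,j)\in[m]^2\\ \beta(j)\le\beta(i)}}a_ia_j .
\]

\begin{lemma}\label{lem:squares}
  For every $\beta$ we have $\Phi(\beta)\ge Q$, with equality if and only if
  $\beta$ is balanced.
\end{lemma}
\begin{proof}
  The loads of $\beta$ sum to $rB$. Hence
  \[
    \Phi(\beta)=\sum_{1\le b'\le b\le r}\ell_{b}\,\ell_{b'}
    =\frac12\Bigl(r^2B^2+\sum_{b}\ell_b^2\Bigr)
    =Q+\frac12\sum_b(\ell_b-B)^2,
  \]
  and the last sum vanishes exactly when all loads equal $B$.
\end{proof}

\begin{definition}\label{def:digraph}
  The vertex set of the digraph $D$ is the disjoint union of
  \begin{itemize}
  \item sets $X_i$, $Y_i$, $Z_i$ for $i\in[m]$, with $|X_i|=|Y_i|=a_i$ and
    $|Z_i|=M$, and
  \item sets $P_1,\dots,P_{2r-1}$ of size $W$ each, called \emph{separators}.
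  \end{itemize}
  Let $X=\bigcup_iX_i$, $Y=\bigcup_iY_i$ and $Z=\bigcup_iZ_i$. The arcs of
  $D$ are of four types.
  \begin{enumerate}
  \item[(1)] $X\to Y$.
  \item[(2)] $Y_i\to Z_i$ and $Z_i\to X_i$, for $i\in[m]$.
  \item[(3)] $P_j\to P_{j'}$, for $j<j'$.
  \item[(4)] $Y\to P_j$ and $P_j\to (X\cup Z)$, for odd $j$;\\
    $(X\cup Z)\to P_j$ and $P_j\to Y$, for even $j$.
  \end{enumerate}
\end{definition}

Each of the sets $X_i$, $Y_i$, $Z_i$ and $P_j$ is a block, and $D$ has no
digons. We have $|X\cup Y\cup Z|=N$. So $D$ has $N+(2r-1)W$ vertices, a
number that is polynomial in the length of the unary input.

\begin{lemma}\label{lem:width}
  A $4$-expression for $D$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
  For each $i$ separately, create $Y_i$ with label $1$, $X_i$ with label $2$
  and $Z_i$ with label $3$, and apply $\alpha_{1,3}$ and $\alpha_{3,2}$. This
  gives the arcs of type~(2). Form the disjoint union of these $m$ digraphs
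  and apply $\alpha_{2,1}$, which gives the arcs of type~(1). Now apply
  $\rho_{3\to2}$, so that $Y$ has label $1$ and $X\cup Z$ has label $2$.

  The separators are added in the order $j=1,\dots,2r-1$. Those already
  present carry label $3$. Add $P_j$ with label $4$ and apply $\alpha_{3,4}$.
  If $j$ is odd, apply $\alpha_{1,4}$ and $\alpha_{4,2}$. If $j$ is even,
  apply $\alpha_{2,4}$ and $\alpha_{4,1}$. Then apply $\rho_{4\to3}$. These
  steps create exactly the arcs of types (3) and~(4).
\end{proof}

An ordering of $D$ is \emph{regular} if each of the blocks $X_i$, $Y_i$,
$Z_i$, $P_j$ is consecutive and the separators appear in the order
$P_1,\dots,P_{2r-1}$. In a regular ordering, the \emph{region} of a vertex of
$X\cup Y\cup Z$ is the number of separators that precede it. A vertex of $Y$
is \emph{misplaced} if its region is odd, and a vertex of $X\cup Z$ is
\emph{misplaced} if its region is even.

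\begin{lemma}\label{lem:regions}
  A regular ordering with $s$ misplaced vertices has exactly $(r-1)NW+sW$
  backward arcs of type~(4).
\end{lemma}
\begin{proof}
  There are $r$ separators with odd index and $r-1$ with even index. Let $v$
  be a vertex in region $t$. It is preceded by $\lceil t/2\rceil$ odd
  separators and by $\lfloor t/2\rfloor$ even separators.

  Suppose $v\in Y$. The arcs between $v$ and $P_j$ are backward exactly when
  $j$ is odd and $P_j$ precedes $v$, or $j$ is even and $P_j$ follows $v$.
  The number of such separators is
  $\lceil t/2\rceil+(r-1)-\lfloor t/2\rfloor$. This is $r-1$ for even $t$,
  and $r$ for odd $t$.

  If $v\in X\cup Z$, all directions are reversed. There are $2r-1$ separators
  in total, so the corresponding number is $r$ for even $t$, and $r-1$ for
  odd $t$.

  In both cases $v$ is incident with $(r-1)W$ backward arcs of type~(4), and
  with another $W$ if it is misplaced. Summing over the $N$ vertices of
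  $X\cup Y\cup Z$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:complete}
  If there is a balanced map, then $\fas(D)\le K$.
\end{lemma}
\begin{proof}
  Let $\beta$ be balanced. For $b\in[r]$ let $X^b$ be a list of the blocks
  $X_i$ with $\beta(i)=b$, and define $Y^b$ and $Z^b$ in the same way.
  Consider the ordering
  \[
    Y^1,P_1,Z^1,X^1,\quad P_2,\quad Y^2,P_3,Z^2,X^2,\quad P_4,\quad\dots,
    \quad Y^r,P_{2r-1},Z^r,X^r .
  \]
  It is regular and has no misplaced vertices. By Lemma~\ref{lem:regions} it
  has $(r-1)NW$ backward arcs of type~(4). No arc of type (2) or~(3) is
  backward. The $a_ia_j$ arcs from $X_i$ to $Y_j$ are backward exactly when
  $\beta(j)\le\beta(i)$. So the number of backward arcs of type~(1) is
  $\Phi(\beta)$, which equals $Q$ by Lemma~\ref{lem:squares}. The total
  is~$K$.
\end{proof}

\begin{lemma}\label{lem:sound}
  If $\fas(D)\le K$, then there is a balanced map.
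\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:blocks} there is an ordering with at most $K$ backward
  arcs in which all the blocks $X_i$, $Y_i$, $Z_i$, $P_j$ are consecutive.
  Two separators in the wrong order would contribute
  \[
    W^2=(r-1)NW+NW>K
  \]
  backward arcs of type~(3). So the ordering is regular. As $W>Q$,
  Lemma~\ref{lem:regions} shows that no vertex is misplaced, and that at most
  $Q$ arcs of types (1) and~(2) are backward.

  If $Z_i$ preceded $Y_i$, or $X_i$ preceded $Z_i$, there would be at least
  $a_iM>Q$ backward arcs of type~(2). Hence $Y_i$ precedes $X_i$ for every
  $i$.

  The region of $Y_i$ is even, so it equals $2\beta(i)-2$ for a unique
  $\beta(i)\in[r]$. The region of $X_i$ is odd and not smaller than that of
  $Y_i$, so it is at least $2\beta(i)-1$. Consequently, whenever
  $\beta(j)\le\beta(i)$, the block $Y_j$ precedes $X_i$ and all $a_ia_j$ arcs
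  from $X_i$ to $Y_j$ are backward. It follows that $\Phi(\beta)\le Q$. By
  Lemma~\ref{lem:squares}, $\beta$ is balanced.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}]
  FAS is in NP. Given an instance of the partitioning problem, we compute $K$
  and a $4$-expression for the digraph $D$ of Definition~\ref{def:digraph}.
  This takes polynomial time by Lemma~\ref{lem:width}, and $D$ has no digons.
  By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, a balanced map exists if
  and only if $\fas(D)\le K$.
\end{proof}

\section{An Approximation Scheme}\label{sec:approx}

In this section $D=(V,E)$ is an arbitrary digraph with $n\ge2$ vertices. The
error of our algorithm grows with the height of the decomposition tree, so we
begin by making the tree shallow. It is known that this can be done at the
price of a larger width (see~\cite{CV03}). We include a proof of the version
we need.

\begin{lemma}\label{lem:balance}
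  Given a decomposition tree $T$ of $D$ of index $k$, a decomposition tree of
  index at most $k4^k$ and height $O(\log n)$ can be computed in polynomial
  time.
\end{lemma}
\begin{proof}
  A \emph{segment} is a set of the form $V_z$ or $V_z\setminus V_y$, where
  $z$ is a node of $T$ and $y$ is a proper descendant of $z$. A vertex outside
  $V_y$ is related to each class of $V_y$ in one of four ways: it has arcs to
  all or none of its members, and arcs from all or none of them. Two vertices
  of $V_z\setminus V_y$ are equivalent in this set if they are equivalent in
  $V_z$ and related in the same way to every class of $V_y$. So every segment
  has at most $k4^k$ classes. We build the new tree from the root $V$
  downwards, always splitting a segment $S$ with $|S|\ge2$ into two segments.

  Suppose $S=V_z$. Walk down from $z$, always to a child with the larger
  number of leaves, and stop at the first node $y$ with
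  $|V_y|\le\frac23|S|$. Then $|V_y|>\frac13|S|$. Split $S$ into $V_y$ and
  $V_z\setminus V_y$. Both have size at most $\frac23|S|$.

  Suppose $S=V_z\setminus V_y$. Let $H_1,\dots,H_q$ be the leaf sets of the
  subtrees that hang off the path from $z$ to $y$, in their order along the
  path. They partition $S$, and every union of consecutive sets $H_i$ is a
  segment. Choose $i$ such that $H_1\cup\dots\cup H_{i-1}$ and
  $H_{i+1}\cup\dots\cup H_q$ both have size at most $\frac12|S|$. Split off
  the first union and then the second, skipping any that is empty. If the
  remaining set $H_i$ has at least two vertices, split it as in the previous
  case.

  In either case, after at most three levels all parts have size at most
  $\frac23|S|$. The height is therefore $O(\log n)$.
\end{proof}

From now on we fix a decomposition tree $T$ of $D$ with index $k$ and height
$h$. A \emph{placement} for a node $z$ is a map $p\colon V_z\to[n]$, which
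need not be injective. Its \emph{cost}, written $\cost(p)$, is the number of
arcs $(u,v)$ with $u,v\in V_z$ and $p(u)\ge p(v)$. For a placement for the
root, the arcs counted in this way form a feedback arc set, and every
ordering yields a placement. So the minimum cost of a placement for the root
is $\fas(D)$. Because ties are allowed, placements for two siblings can
always be combined.

For a placement $p$ for $z$, a class $C$ of $V_z$, and $t\in[n]$, let
\[
  L_p^C(t)=|\{v\in C: p(v)\le t\}|,\qquad
  R_p^C(t)=|\{v\in C: p(v)\ge t\}| .
\]
We need both functions, since a multiplicative approximation of one does not
give a multiplicative approximation of the other.

\begin{definition}\label{def:approximates}
  Let $p$ and $q$ be placements for $z$, and let $\gamma\ge1$. We say that $p$
  \emph{$\gamma$-approximates} $q$ if
  \begin{enumerate}
  \item[(i)] $L_p^C(t)\le\gamma L_q^C(t)$ and $R_p^C(t)\le\gamma R_q^C(t)$
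    for all classes $C$ of $V_z$ and all $t\in[n]$, and
  \item[(ii)] $\cost(p)\le\gamma^2\cost(q)$.
  \end{enumerate}
\end{definition}

If $p$ $\gamma$-approximates $q$, then the same is true for every larger
value of $\gamma$. If in addition $q$ $\gamma'$-approximates $q'$, then $p$
$\gamma\gamma'$-approximates $q'$. The next lemma shows that combining
placements causes no further loss.

\begin{lemma}\label{lem:combine}
  Let $x$ and $y$ be the children of $z$. Let $p_x,q_x$ be placements for
  $x$, and let $p_y,q_y$ be placements for $y$. If $p_x$
  $\gamma$-approximates $q_x$ and $p_y$ $\gamma$-approximates $q_y$, then
  $p_x\cup p_y$ $\gamma$-approximates $q_x\cup q_y$.
\end{lemma}
\begin{proof}
  Vertices that are equivalent in $V_x$ or in $V_y$ are equivalent in $V_z$.
  So every class of $V_z$ is a disjoint union of classes of $V_x$ and $V_y$,
  and condition~(i) follows by adding the inequalities for these classes.

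  For condition~(ii), the arcs inside $V_x$ and inside $V_y$ are covered by
  the hypothesis. Let $C$ be a class of $V_x$ and $C'$ a class of $V_y$.
  Either all or none of the pairs in $C\to C'$ are arcs of $D$. Suppose all
  of them are. For placements $f$ for $x$ and $g$ for $y$, let $c(f,g)$ be
  the contribution of these arcs to $\cost(f\cup g)$. Counting by tails and
  by heads, we obtain
  \[
    c(f,g)=\sum_{u\in C}L_g^{C'}(f(u))=\sum_{v\in C'}R_f^{C}(g(v)).
  \]
  The first expression gives $c(p_x,p_y)\le\gamma\,c(p_x,q_y)$, and the
  second gives $c(p_x,q_y)\le\gamma\,c(q_x,q_y)$. Thus
  $c(p_x,p_y)\le\gamma^2c(q_x,q_y)$. The arcs from $C'$ to $C$ are treated in
  the same way. Summing over all pairs of classes proves~(ii).
\end{proof}

Fix a rational number $0<\delta\le1$. For an integer $s\ge0$, let $\lev(s)$
be the number of integers $j\ge0$ with $(1+\delta)^j\le s$, and put
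$\lambda=\lev(n)$. Then $\lambda=O(\delta^{-1}\log n)$. Moreover,
\begin{equation}\label{eq:level}
  \lev(s)=\lev(s')\quad\text{implies}\quad s\le(1+\delta)s'.
\end{equation}
This includes the case of level $0$, in which $s=s'=0$.

\begin{definition}
  The \emph{signature} of a placement $p$ for $z$ is the list of the values
  $\lev(L_p^C(t))$ and $\lev(R_p^C(t))$, indexed by the classes $C$ of $V_z$
  and by $t\in[n]$.
\end{definition}

\begin{lemma}\label{lem:signatures}
  The placements for a node have at most $(n+1)^{2k\lambda}$ distinct
  signatures.
\end{lemma}
\begin{proof}
  A signature consists of at most $k$ nondecreasing and at most $k$
  nonincreasing functions from $[n]$ to $\{0,\dots,\lambda\}$. Each of them
  is determined by stating, for every $j\in[\lambda]$, at how many arguments
  its value is at least $j$.
\end{proof}

The algorithm computes a set $\tab(z)$ of placements for each node $z$,
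starting at the leaves. For a leaf, $\tab(z)$ contains all $n$ placements.
For a node $z$ with children $x$ and $y$, we form all placements
$p_x\cup p_y$ with $p_x\in\tab(x)$ and $p_y\in\tab(y)$. For each signature
that occurs among them, we put one placement of minimum cost with that
signature into $\tab(z)$.

\begin{lemma}\label{lem:invariant}
  Let $z$ be a node of height $d$. Every placement for $z$ is
  $(1+\delta)^d$-approximated by a member of $\tab(z)$.
\end{lemma}
\begin{proof}
  We use induction on $d$. The claim is clear for leaves. Let $z$ have
  children $x$ and $y$, and let $q$ be a placement for $z$. By induction, the
  restrictions of $q$ to $V_x$ and $V_y$ are
  $(1+\delta)^{d-1}$-approximated by some $p_x\in\tab(x)$ and
  $p_y\in\tab(y)$. By Lemma~\ref{lem:combine}, the placement
  $p'=p_x\cup p_y$ $(1+\delta)^{d-1}$-approximates $q$.

  The set $\tab(z)$ contains a placement $p$ that has the same signature as
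  $p'$ and satisfies $\cost(p)\le\cost(p')$. By~\eqref{eq:level}, $p$
  $(1+\delta)$-approximates $p'$. Hence $p$ $(1+\delta)^d$-approximates~$q$.
\end{proof}

\begin{proposition}\label{prop:scheme}
  Given an $n$-vertex digraph $D$, a decomposition tree of index $k$ and
  height $h$, and $0<\varepsilon\le1$, a feedback arc set of size at most
  $(1+\varepsilon)\fas(D)$ can be computed in time
  $n^{O(\varepsilon^{-1}kh\log n)}$.
\end{proposition}
\begin{proof}
  Run the algorithm with $\delta=1/(4h\lceil1/\varepsilon\rceil)$, and let
  $p$ be a placement of minimum cost in the table of the root. Output the
  arcs $(u,v)$ with $p(u)\ge p(v)$. They form a feedback arc set. Applying
  Lemma~\ref{lem:invariant} to a placement of cost $\fas(D)$, we get
  \[
    \cost(p)\le(1+\delta)^{2h}\fas(D)\le e^{\varepsilon/2}\fas(D)
    \le(1+\varepsilon)\fas(D).
  \]
  By Lemma~\ref{lem:signatures}, at most $(n+1)^{4k\lambda}$ pairs of
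  placements are combined at each of the $n-1$ inner nodes. The cost and the
  signature of a placement can be computed in time polynomial in $n$ and
  $\lambda$, and placements can be grouped by sorting their signatures. The
  time bound follows from $\lambda=O(\varepsilon^{-1}h\log n)$.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:approx}]
  Let $D\in\mathcal{C}$. By Theorem~\ref{thm:expression} we can compute, in
  polynomial time, a decomposition tree of $D$ whose index is bounded by a
  constant depending only on $\mathcal{C}$. Lemma~\ref{lem:balance} turns it
  into a tree of height $O(\log n)$ whose index is again bounded by such a
  constant. On this tree, the algorithm of Proposition~\ref{prop:scheme} runs
  in time $n^{O(\varepsilon^{-1}\log^2n)}$.
\end{proof}

\section{Conclusion}

\textsc{Feedback Arc Set} is NP-complete for clique-width four, but it can be
approximated arbitrarily well in quasi-polynomial time whenever the
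clique-width is bounded. The complexity for clique-width three remains open.
Since $\fas(D)$ is an integer smaller than $n^2$, Theorem~\ref{thm:hard}
rules out a fully polynomial-time approximation scheme unless
$\mathrm{P}=\mathrm{NP}$. We do not know whether the running time in
Theorem~\ref{thm:approx} can be made polynomial for each fixed $\varepsilon$.
Finally, our reduction needs the large blocks $Z_i$ to be nonadjacent to the
blocks that represent the other numbers. It therefore says nothing about
tournaments of bounded clique-width.

\end{document}
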